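\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\makeatletter \@addtoreset{equation}{section}\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\cO}{{\mathscr{O}}}
\newcommand{\cA}{{\mathscr{A}}}
\newcommand{\cL}{{\mathscr{L}}}
\newcommand{\cH}{{\mathscr{H}}}
\newcommand{\D}{{\mathsf{D}}}
\newcommand{\Supp}{{\mathrm{Supp}\,}}
\newcommand{\Ext}{{\mathrm{Ext}}}
\newcommand{\ch}{{\mathrm{ch}}}
\newcommand{\td}{{\mathrm{td}}}

\title{On the derived invariance of holomorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

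\begin{document}
\begin{abstract}
We prove that derived equivalent smooth complex projective varieties, of any dimension, have isomorphic algebras $H^\ast(\cO)$ provided some equivalence takes a point to an object whose Mukai vector pairs non-trivially with a product of $(1,1)$-classes. It follows that the numbers $h^{p,0}$ of a variety are shared by all its Fourier--Mukai partners if its Hodge classes below the middle degree are generated by divisors.
\end{abstract}

\maketitle

\section{Introduction}
The periodic cyclic homology of the derived category $\D(X)$ of a smooth complex projective variety is the cohomology of $X$, with the Hodge bigrading $(p,q)$ collapsed to the single grading $p-q$. This is the basic example of the Hodge-like structures anticipated in \cite{KKP}, and a basic task of the theory is to find out how much of classical Hodge theory can be read off from categories. For isolated singularities, Shklyarov \cite{Shk} recovers in this way the Thom--Sebastiani theorem for Gauss--Manin connections. For projective varieties, the first question is whether the lost grading is determined by the category. A conjecture attributed to Kontsevich asserts that $\D(X)\simeq\D(Y)$ implies $h^{p,q}(X)=h^{p,q}(Y)$.

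The present paper deals with the numbers $h^{p,0}$. Their derived invariance is known for $p=1$ \cite{PS}, for $p=2$ \cite{Ab3}, and for varieties of maximal Albanese dimension \cite{CP}. All the Hodge numbers are known to be invariant for holomorphic symplectic varieties \cite{Tae,Ab3}. The work closest to ours is that of Abuaf \cite{Ab1,Ab3}. He attaches to an equivalence a family of homomorphisms $H^\ast(Y,\cO_Y)\to H^\ast(X,\cO_X)$ which are injective when a certain rank is non-zero. He proves that the two algebras are isomorphic in dimension at most four, when the kernel is generically a vector bundle, and when the diagonal Hodge algebras of {\it both} varieties are generated by $(1,1)$-classes.

Our main result -- Theorem \ref{main} -- says that under the non-vanishing condition Abuaf's injection is always an {\it isomorphism}. Nothing is required of the inverse equivalence, which is what one needs in practice: when $Y$ is a moduli space of complexes on $X$, or an unknown Fourier--Mukai partner of a given $X$, one controls only one of the two directions. These applications are given in Section \ref{appl}. The theorem falls short of the unconditional invariance of $h^{p,0}$, since we are not able to remove the non-vanishing condition; Remark \ref{left} describes the case that remains.

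The proof has three ingredients. First, we show that any equivalence is, over a dense open set, a family of equivalences between manifolds with $c_1=0$. The study of the canonical class on the support of the kernel goes back to Kawamata \cite{Kaw}, and the passage to fibres of the Iitaka fibration to Toda \cite{To}; we use Campana's quotient instead, and so need no assumption on the Kodaira dimension. Second, on such a fibre the Weyl element of the Lefschetz $SL_2$ turns multiplication by $H^\ast(\cO)$ into a Hochschild operator, and this makes the non-vanishing condition symmetric in the two varieties. (For hyperk\"ahler manifolds, the interplay between Lefschetz and Hochschild operators is the basis of \cite{Tae}.) Third, the resulting isomorphisms on fibres come from morphisms of variations of Hodge structure, so that Koll\'ar's theorems on direct images carry them over to the total spaces.

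{\bf Conventions.} The ground field is $\C$. Unless stated otherwise, $X$ and $Y$ are smooth connected projective varieties. $\D(X)$ is the bounded derived category of coherent sheaves, functors are derived, and equivalences are exact and $\C$-linear. We write $H(X)=H^\ast(X,\C)$ and identify $H^k(X,\cO_X)$ with $H^{0,k}(X)$. The component of $x\in H(X)$ in degree $j$ is $[x]_j$, and multiplication by $x$ is denoted by $m_x$, or simply by $x$ in the case of exponentials.

\section{Preliminaries and the main theorem}
\subsection{The cohomological transform}
Let $\Phi:\D(X)\to\D(Y)$ be an equivalence. Then $X$ and $Y$ have the same dimension $n$, and $\Phi$ has a kernel $P\in\D(X\times Y)$. With $v(-)=\ch(-)\sqrt{\td}$ standing for the Mukai vector, set
\[
F:H(X)\to H(Y),\qquad F(x)=p_{Y\ast}\bigl(v(P)\cdot p_X^\ast x\bigr).
\]
The following facts can be found in \cite[Ch. 5]{Huy}. The map $F$ is defined over $\Q$, preserves the grading by $p-q$, and takes $v(A)$ to $v(\Phi A)$. Its inverse is the transform of $\Phi^{-1}$. It preserves the Mukai pairing
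\begin{equation}\label{mukai}
\langle x,y\rangle=\int e^{c_1/2}\,x^\vee\, y,\qquad x^\vee=\sum_j(\sqrt{-1})^{j}[x]_j .
\end{equation}

The space $\bigoplus_{r+s=k}H^s(X,\wedge^rT_X)$ acts on $H(X)$ by contraction, with the Koszul signs for the total degree. Let $\cA^k(X)\subset\mathrm{End}\,H(X)$ be the resulting space of operators. The summand $r=0$ gives the operators $m_\beta$, $\beta\in H^{0,k}(X)$, and the other summands annihilate $H^{0,\ast}(X)$. Hence
\begin{equation}\label{first}
D(1)\in H^{0,k}(X),\quad D(u)=D(1)\,u\qquad \bigl(D\in\cA^k(X),\ u\in H^{0,\ast}(X)\bigr).
\end{equation}
Under the Todd-corrected Hochschild--Kostant--Rosenberg isomorphisms, contraction is the action of Hochschild cohomology on Hochschild homology \cite[Thm. 1.4]{CRV}, and $F$ is the map induced by $\Phi$ on Hochschild homology \cite[Thm. 1.2]{MS}. Therefore (cf. \cite[Sect. 2.1]{Ab3})
\begin{equation}\label{transport}
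F^{-1}\cA^k(Y)\,F=\cA^k(X).
\end{equation}

\begin{lemma}\label{twist}
For any $\alpha\in H^{1,1}(X)$ one has $e^{-\alpha}\cA^k(X)\,e^{\alpha}=\cA^k(X)$.
\end{lemma}
\noindent{\bf Proof.} Consider the operators on smooth forms that are, locally, sums of products of $k$ operators of the form $\bar\theta\wedge$ or $\iota_\xi$, where $\bar\theta$ is a $(0,1)$-form and $\xi$ is a $(1,0)$-vector field. By the Dolbeault theorem, $\cA^k(X)$ consists of the maps induced on $\bar\partial$-cohomology by those operators of this kind that super-commute with $\bar\partial$. Let $a$ be a closed $(1,1)$-form representing $\alpha$. Then $e^a$ commutes with $\bar\partial$ and with $\bar\theta\wedge$, while
$e^{-a}\iota_\xi e^a=\iota_\xi+(\iota_\xi a)\wedge$ and $\iota_\xi a$ is a $(0,1)$-form.
\hfill $\blacksquare$

\subsection{The comparison map}
Let us call a linear isomorphism $G:H(X)\to H(Y)$ {\it admissible} if it preserves the grading by $p-q$ and $G^{-1}m_\beta G\in\cA^k(X)$ for all $k$ and all $\beta\in H^{0,k}(Y)$. For such $G$ define
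\begin{equation}\label{theta}
\theta^k_G:H^k(Y,\C)\to H^k(X,\C),\qquad \theta_G^k(y)=\bigl[G^{-1}\bigl(y\cdot G(1)\bigr)\bigr]_k .
\end{equation}
Since $G(1)\in\bigoplus_pH^{p,p}(Y)$, this map preserves $p-q$ as well as $p+q$, and so it preserves the Hodge type. Let
\[
\Theta_G:H^\ast(Y,\cO_Y)\to H^\ast(X,\cO_X)
\]
be given by the restrictions of the $\theta^k_G$ to $H^{0,k}(Y)$.

By (\ref{transport}) and Lemma \ref{twist}, $G=Fe^\alpha$ is admissible for any $\alpha\in H^{1,1}(X)$. For $\alpha$ a multiple of an ample class, $\Theta_G$ is the map introduced in \cite{Ab3}, and the argument for the next lemma is Abuaf's.

\begin{lemma}\label{inj}
$\Theta_G$ is a homomorphism of graded algebras. It is injective if $[G(1)]_0\neq0$.
\end{lemma}
\noindent{\bf Proof.} For $\beta\in H^{0,k}(Y)$ put $D_\beta=G^{-1}m_\beta G$. By (\ref{first}), $D_\beta(1)$ has degree $k$, so that $\Theta_G(\beta)=D_\beta(1)$. By (\ref{first}) again,
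\[\Theta_G(\beta\beta')=D_\beta(D_{\beta'}(1))=\Theta_G(\beta)\,\Theta_G(\beta').\]
If $[G(1)]_0\neq0$ then $G(1)$ is invertible in $H(Y)$, and $\beta\cdot G(1)=0$ forces $\beta=0$.
\hfill $\blacksquare$

\subsection{Manifolds with vanishing first Chern class}
A K\"ahler class $\omega$ on a variety $Y$ of dimension $m$ defines the Lefschetz representation of $SL_2(\R)$ on $H^\ast(Y,\R)$. Let $w$ be the operator by which $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ acts. It preserves $p-q$, and maps $H^j(Y,\R)$ isomorphically onto $H^{2m-j}(Y,\R)$. Note that $w$ is determined by the graded space $H^\ast(Y,\R)$ and the operator $m_\omega$.

\begin{lemma}\label{weyl}
If $c_1(Y)=0$ in $H^2(Y,\R)$ then $w\,m_\beta\, w^{-1}\in\cA^k(Y)$ for all $\beta\in H^{0,k}(Y)$.
\end{lemma}
\noindent{\bf Proof.} By Yau's theorem, $\omega$ is the class of a Ricci-flat K\"ahler metric. By Bochner's principle, the harmonic representative of $\beta$ is parallel (see \cite{Be}); we denote it by the same letter.

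The Lefschetz operators $L$, $\Lambda$ act on forms pointwise, and so does $w$. Let $\xi$ be a $(1,0)$-vector and $\bar\theta$ its contraction with the K\"ahler form. Then
\[
[L,\bar\theta\wedge]=0,\quad [L,\iota_\xi]=-\bar\theta\wedge,\quad [\Lambda,\iota_\xi]=0,\quad [\Lambda,\bar\theta\wedge]=-\iota_\xi ,
\]
where the last relation follows from the previous two and the Jacobi identity. Thus $\bar\theta\wedge$ and $\iota_\xi$ span a copy of the standard representation of $SL_2$, and $w\,(\bar\theta\wedge)\,w^{-1}=\pm\iota_\xi$ with a universal sign. The isomorphism $\bar\theta\mapsto\xi$ is parallel. It follows that $w\,(\beta\wedge)\,w^{-1}$ is the contraction with a parallel, hence holomorphic, section of $\wedge^kT_Y$.

Finally, the Laplacian commutes with parallel endomorphisms of the bundle of forms. So $w$ and $\beta\wedge$ preserve harmonic forms, and the identity just obtained holds in cohomology.
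\hfill $\blacksquare$

\begin{proposition}\label{cy}
Let $\Phi:\D(X)\to\D(Y)$ be an equivalence between varieties of dimension $m$ with vanishing real first Chern classes. Suppose that $\alpha\in H^{1,1}(X)$ and $\alpha'\in H^{1,1}(Y)$ satisfy
\[
\int_Y e^{\alpha'}F(e^\alpha)\neq0 .
\]
Then $G=w^{-1}e^{\alpha'}Fe^{\alpha}$ is admissible and $\Theta_G$ is an isomorphism.
\end{proposition}
\noindent{\bf Proof.} Admissibility follows from Lemmas \ref{weyl}, \ref{twist} and (\ref{transport}). The class $e^{\alpha'}F(e^\alpha)$ has a non-zero component of top degree, so $[G(1)]_0\neq0$ and $\Theta_G$ is injective. In particular, $h^{0,k}(Y)\leq h^{0,k}(X)$ for all $k$. On the other hand, by (\ref{mukai}),
\[
\int_Ye^{\alpha'}F(e^\alpha)=\langle e^{-\alpha'},F(e^\alpha)\rangle=\langle F^{-1}(e^{-\alpha'}),e^\alpha\rangle=(-1)^m\int_Xe^{-\alpha}F^{-1}(e^{-\alpha'}).
\]
Hence the same argument applies to $\Phi^{-1}$ and gives the opposite inequalities.
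\hfill $\blacksquare$

\subsection{The fibration associated with an equivalence}
The link between the general case and the previous subsection is the following statement, whose proof is deferred to Appendix \ref{app}.

\begin{proposition}\label{fib}
For any equivalence $\Phi:\D(X)\to\D(Y)$ there exist dense open subsets $X^\circ\subset X$, $Y^\circ\subset Y$, a smooth connected affine variety $B$, smooth projective surjections $f:X^\circ\to B$, $g:Y^\circ\to B$, and an object $Q\in\D(X^\circ\times_BY^\circ)$ such that for every $b\in B$:
\begin{itemize}
\item[(a)] the fibres $X_b$ and $Y_b$ are connected and have vanishing real first Chern classes;
\item[(b)] the restriction $Q_b$ is the kernel of an equivalence $\D(X_b)\to\D(Y_b)$;
\item[(c)] the transform $F_b$ of this equivalence satisfies $F_b(x|_{X_b})=F(x)|_{Y_b}$ for all $x\in H(X)$.
\end{itemize}
\end{proposition}
Both extreme cases are allowed: $B$ may be a point, and so may the fibres.

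\subsection{The main result}
Let $\cL(X)\subset H(X)$ be the unital subalgebra generated by $H^{1,1}(X)$. It is spanned by the classes $e^\alpha$ with $\alpha\in H^{1,1}(X)$ real. We call $\Phi$ {\it non-degenerate} if
\begin{equation}\label{nd}
\int_X\lambda\cdot v(\Phi^{-1}\cO_y)\neq0\quad\text{for some }\lambda\in\cL(X).
\end{equation}
Here $y\in Y$ is any point; the Mukai vector does not depend on it. We have
\[[F(\lambda)]_0=\pm\langle v(\cO_y),F(\lambda)\rangle=\pm\langle v(\Phi^{-1}\cO_y),\lambda\rangle,\]
and $\cL(X)$ is stable under $(-)^\vee$ and under multiplication by $e^{\pm c_1/2}$. So (\ref{nd}) holds if and only if $[F(e^\alpha)]_0\neq0$ for some real $\alpha\in H^{1,1}(X)$.

\begin{theorem}\label{main}
Let $\Phi:\D(X)\to\D(Y)$ be a non-degenerate equivalence. Then for any $\alpha\in H^{1,1}(X)$ with $[F(e^\alpha)]_0\neq0$ the map
\[
\Theta_{Fe^\alpha}:H^\ast(Y,\cO_Y)\to H^\ast(X,\cO_X)
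\]
is an isomorphism of graded algebras. In particular, $h^{p,0}(X)=h^{p,0}(Y)$ for all $p$, and $\chi(\cO_X)=\chi(\cO_Y)$.
\end{theorem}

We will use two results of Koll\'ar \cite[Thm. 2.6, Thm. 3.1]{Ko1}. Let $\bar f:\bar X\to\bar B$ be a surjective morphism of smooth projective varieties which is smooth of relative dimension $m$ over the complement $B$ of a simple normal crossing divisor. Then
\begin{itemize}
\item[(K1)] $R^i\bar f_\ast\omega_{\bar X/\bar B}$ is the upper canonical extension to $\bar B$ of the Hodge subbundle with fibres $H^{m,i}(X_b)$ of the variation of Hodge structure $R^{m+i}\bar f_\ast\C|_B$;
\item[(K2)] $h^k(\bar X,\omega_{\bar X})=\sum_ih^{k-i}(\bar B,R^i\bar f_\ast\omega_{\bar X})$.
\end{itemize}
All we need to know about the extension in (K1) is that it depends only on the flat bundle with its Hodge filtration, and is compatible with direct sums.

\medskip

\noindent{\bf Proof of Theorem \ref{main}.} By Lemma \ref{inj} the map is an injective homomorphism, so it suffices to show that $h^{0,k}(X)=h^{0,k}(Y)$. Choose $f$, $g$, $Q$ as in Proposition \ref{fib}, let $m$ be the dimension of the fibres, and fix a K\"ahler class $\omega$ on $Y$. Restriction to a fibre will be indicated by the subscript $b$.

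Take a real $(1,1)$-class $\alpha$ with $[F(e^\alpha)]_0\neq0$. Then $\int_{Y_b}(e^{t\omega}F(e^\alpha))_b$ is a polynomial in $t$, independent of $b$, whose coefficient at $t^m$ is non-zero. Taking $\alpha'=t\omega$ with a suitable $t\in\R$, we get real $(1,1)$-classes $\alpha$, $\alpha'$ such that
\begin{equation}\label{fibnd}
\int_{Y_b}\bigl(e^{\alpha'}F(e^\alpha)\bigr)_b\neq0 .
\end{equation}
This is the only consequence of non-degeneracy used below.

By Proposition \ref{fib}(c), the integral (\ref{fibnd}) equals $\int_{Y_b}e^{\alpha'_b}F_b(e^{\alpha_b})$. Let $w_b$ be the operator on $H(Y_b)$ associated with $\omega_b$, and set
\[
G_b=w_b^{-1}e^{\alpha'_b}F_b\,e^{\alpha_b}:H(X_b)\to H(Y_b).
\]
By Proposition \ref{cy}, $G_b$ is admissible and $\Theta_{G_b}$ is an isomorphism for every $b$.

All four factors of $G_b$ are real and horizontal for the Gauss--Manin connections. Indeed, $\alpha_b$, $\alpha'_b$ and $\omega_b$ are restrictions of global classes; $w_b$ is determined by the grading and by $m_{\omega_b}$; and $v(Q_b)$ is the restriction of the class $\ch(Q)\sqrt{\td(T_{X^\circ\times_BY^\circ/B})}$. It follows from (\ref{theta}) that the maps $\theta^j_{G_b}$ form a morphism of real variations of Hodge structure
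\[
\theta^j:R^jg_\ast\R\to R^jf_\ast\R
\]
which is bijective on the components of type $(0,j)$. For $0\leq i\leq m$, the transpose of $\theta^{m-i}$ with respect to Poincar\'e duality on the fibres is then a morphism
\[
\psi^i:R^{m+i}f_\ast\R\to R^{m+i}g_\ast\R
\]
which is bijective on the components of type $(m,i)$. These variations are polarizable, so the kernel and the image of $\psi^i$ have orthogonal complements. We obtain isomorphisms of variations
\begin{equation}\label{split}
R^{m+i}f_\ast\R\simeq V_i\oplus V_i',\qquad R^{m+i}g_\ast\R\simeq V_i\oplus V_i''
\end{equation}
in which $V'_i$ and $V''_i$ have no component of type $(m,i)$.

Choose a smooth projective compactification $\bar B$ of $B$ with simple normal crossing boundary. Choose also smooth projective compactifications $\bar X$, $\bar Y$ of $X^\circ$, $Y^\circ$ to which $f$, $g$ extend as morphisms $\bar f$, $\bar g$ onto $\bar B$. Since $f$ and $g$ are proper, $\bar f^{-1}(B)=X^\circ$ and $\bar g^{-1}(B)=Y^\circ$. By (K1) and (\ref{split}),
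\[
R^i\bar f_\ast\omega_{\bar X}\simeq R^i\bar g_\ast\omega_{\bar Y}
\]
for all $i$ (for $i>m$ both sides vanish). By (K2), $h^k(\omega_{\bar X})=h^k(\omega_{\bar Y})$ for all $k$. These numbers are birational invariants, so the theorem follows by Serre duality.
\hfill $\blacksquare$

\begin{remark}{\rm Suppose that (\ref{nd}) holds with $\lambda$ a product of divisor classes. Then $\alpha$ can be chosen rational, and $\theta^k_{Fe^\alpha}$ is a morphism of polarizable rational Hodge structures which is bijective on $H^{0,k}$. By semisimplicity, the smallest Hodge substructures of $H^k(X,\Q)$ and $H^k(Y,\Q)$ whose complexifications contain the holomorphic $k$-forms are isomorphic.}
\end{remark}

\section{Relation to the derived invariance of Hodge numbers}\label{appl}
\subsection{Moduli spaces}
Fourier--Mukai partners of $X$ are usually constructed as moduli spaces of objects $E_y\in\D(X)$. Condition (\ref{nd}) involves nothing but the class of these objects.

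\begin{corollary}\label{moduli}
Let $\Psi:\D(Y)\to\D(X)$ be an equivalence and $E_y=\Psi(\cO_y)$. Suppose that for one point $y$ either
\begin{itemize}
\item[(a)] $E_y$ is a shift of a coherent sheaf, or
\item[(b)] the central charge $Z_\gamma(E_y)=\int_Xe^{-\gamma}\,v(E_y)$ is non-zero for some $\gamma\in H^{1,1}(X)$.
\end{itemize}
Then $H^\ast(X,\cO_X)\simeq H^\ast(Y,\cO_Y)$ as graded algebras.
\end{corollary}
\noindent{\bf Proof.} Condition (b) is (\ref{nd}) for $\Phi=\Psi^{-1}$. In case (a), let $d$ be the dimension of the support of $E_y$ and $h$ an ample class. The lowest component of $v(E_y)$ is, up to sign, the class of a non-zero effective $d$-cycle. So (\ref{nd}) holds with $\lambda=h^d$.
\hfill $\blacksquare$

\medskip

In particular, (b) holds whenever $E_y$ is semistable for a Bridgeland stability condition with central charge $Z_\gamma$. We note that if the kernel itself is a sheaf on all of $X\times Y$, then both $\Psi$ and $\Psi^{-1}$ are non-degenerate by generic flatness, and Lemma \ref{inj} already suffices.

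\subsection{Varieties with few Hodge classes}
The next result makes no assumption on the equivalence or on the partner.

\begin{corollary}\label{few}
Let $X$ have dimension $n$, and suppose that every rational Hodge class on $X$ of degree $2k<n$ lies in $\cL(X)$. Then every equivalence $\D(X)\to\D(Y)$ is non-degenerate. Consequently, $H^\ast(Y,\cO_Y)\simeq H^\ast(X,\cO_X)$ for every Fourier--Mukai partner $Y$ of $X$.
\end{corollary}
\noindent{\bf Proof.} We may assume $n>0$. Let $h$ be an ample class. By the hard Lefschetz theorem, $\cL(X)$ contains the Hodge classes of every degree other than $n$. By the Hodge--Riemann relations, the Poincar\'e pairing is non-degenerate on Hodge classes.

Suppose that the non-zero class $u=v(\Phi^{-1}\cO_y)$ is orthogonal to $\cL(X)$. Its components are Hodge classes, so $u$ has pure degree $n$, and $n$ is even. Moreover, $hu$ is orthogonal to all Hodge classes of degree $n-2$, so $u$ is primitive. But then
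\[
0=\chi(\cO_y,\cO_y)=\langle u,u\rangle=\pm\int_Xu^2
\]
contradicts the Hodge--Riemann relations.
\hfill $\blacksquare$

\medskip

The hypothesis is automatic for $n\leq4$, which recovers the result of \cite{Ab1} in those dimensions. For $n=5,6$ it concerns only $H^4(X)$. By the weak Lefschetz theorem, it holds in any dimension for smooth complete intersections of very ample divisors in a smooth projective variety whose Hodge classes are generated by divisors. Examples of the latter are toric varieties, complete flag varieties and products of elliptic curves.

\subsection{The outer diagonals of the Hodge diamond}
Theorem \ref{main} can be combined with the signature invariants of Antieau and Abuaf (see \cite{Ab2} and the references there). We include the short argument.

\begin{corollary}
Under the hypothesis of Theorem \ref{main}, Corollary \ref{moduli} or Corollary \ref{few}, one has $h^{p,q}(X)=h^{p,q}(Y)$ whenever $|p-q|\geq n-4$.
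\end{corollary}
\noindent{\bf Proof.} Fix $k\geq0$ and put $a_j=h^{k+j,j}$ for $0\leq j\leq n-k$, so that $a_j=a_{n-k-j}$. The numbers $a_0$ and $\sum_ja_j$ are the same for $X$ and $Y$. This settles the cases $n-k\leq3$.

Let $n-k=4$. Since $\Phi$ commutes with the Serre functors, $F$ intertwines the operators $e^{c_1}$, and hence also the operators $e^{c_1/2}$. By (\ref{mukai}), it preserves the sesquilinear form $\int x^\vee\bar y$ on $\bigoplus_jH^{k+j,j}$. All the degrees occurring here are congruent to $n$ modulo 2, so the form becomes Hermitian after multiplication by a constant depending only on $n$. The summands of degree other than $n$ span a hyperbolic subspace, orthogonal to the remaining summand $H^{k+2,2}$. By the Hodge--Riemann relations, the signature on the latter is
\[a_0-(a_1-a_0)+(a_2-a_1),\]
up to a sign depending only on $n$. Together with $a_0$ and $2a_0+2a_1+a_2$, this determines $a_1$ and $a_2$.
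\hfill $\blacksquare$

\begin{remark}\label{left}{\rm The proof of Theorem \ref{main} derives the equalities $h^{p,0}(X)=h^{p,0}(Y)$ from (\ref{fibnd}) alone. Thus, if they fail for some derived equivalent $X$ and $Y$, then for {\it every} equivalence
\[
\int_{Y_b}\bigl(\lambda'\cdot F(\lambda)\bigr)_b=0\qquad\text{for all }\lambda\in\cL(X),\ \lambda'\in\cL(Y).
\]
We have no argument for this case.}
\end{remark}

\appendix
\section{Proof of Proposition \ref{fib}}\label{app}
Let $Z=\Supp P\subset X\times Y$. The kernel of $\Phi^{-1}$ is a shifted twist of $P^\vee$, and so it has the same support. The fibres of the two projections are
\[
Z_x=\Supp\Phi(\cO_x)\subset Y,\qquad Z_y=\Supp\Phi^{-1}(\cO_y)\subset X .
\]
They are non-empty and connected, because these objects have endomorphism ring $\C$ (see \cite[Ch. 6]{Huy}).

\medskip

{\it Step 1: the morphism $f$.} Consider the equivalence relation on $X$ generated by declaring two points equivalent when they lie in the same $Z_y$. We apply the quotient theorem of Campana (\cite{Cam}; see \cite[Thm. IV.4.16]{Ko2}). It says that for a proper family of connected closed subsets covering a normal projective variety $X$, there are a dense open $X^\circ\subset X$ and a proper surjection $f:X^\circ\to B$ with connected fibres whose very general fibre is an equivalence class.

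The set of $b$ such that every $Z_y$ meeting $X_b$ is contained in $X_b$ is constructible and contains the very general points. After shrinking $B$, we may assume that it is all of $B$.

\medskip

{\it Step 2: the morphism $g$.} Let $Y^\circ=\{y\,|\,Z_y\subset X^\circ\}$. Its complement is the image of the closed set $Z\cap((X\setminus X^\circ)\times Y)$, so $Y^\circ$ is open. By Step 1,
\begin{equation}\label{sat}
Z^\circ:=Z\cap(X^\circ\times Y)=Z\cap(X\times Y^\circ).
\end{equation}
In particular, $Z^\circ$ is proper and surjective over both $X^\circ$ and $Y^\circ$.

For $y\in Y^\circ$ the set $f(Z_y)$ is a single point $g(y)$. The graph of $g$ is the image of $Z^\circ$ in $B\times Y^\circ$. It is therefore closed, and it is proper and bijective over $Y^\circ$. As $Y^\circ$ is normal and the characteristic is 0, the reduced graph maps isomorphically onto $Y^\circ$ by Zariski's main theorem. Thus $g$ is a morphism. It is proper and surjective because $g\,p_Y=f\,p_X$ on $Z^\circ$. Shrinking $B$ once more, we make it smooth and affine, and make $f$ and $g$ smooth.

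\medskip

{\it Step 3: the relative kernel.} Let $P^\circ$ be the restriction of $P$ to $X^\circ\times Y^\circ$. By (\ref{sat}), the convolution identities saying that $P$ is invertible restrict to the open subsets. Hence $P^\circ$ defines an equivalence $\D(X^\circ)\to\D(Y^\circ)$. It also defines an equivalence $\D(X^\circ\times X^\circ)\to\D(X^\circ\times Y^\circ)$ which is linear over functions on the first factor and takes $\cO_\Delta$ to $P^\circ$. Consequently,
\[
\Ext^{<0}(P^\circ,P^\circ)=0,\qquad \Ext^0(P^\circ,P^\circ)=\cO(X^\circ)=f^\ast\cO(B).
\]
Given $a\in\cO(B)$, the function $g^\ast a$ must act on $P^\circ$ as $f^\ast a'$ for some $a'\in\cO(B)$. Evaluating at the points of $Z^\circ$, where $P^\circ$ has non-zero derived fibres, we find $a'=a$.

It follows that the truncation $\tau_{\leq0}$ of the dg $\cO(B\times B)$-algebra $R\mathrm{End}(P^\circ)$ is quasi-isomorphic to $\cO(B)$, the ring of functions on the diagonal. The resulting morphism of $\cO(B\times B)$-algebras $\cO(B)\to R\mathrm{End}(P^\circ)$ makes $P^\circ$ a module over
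\[
\cO_{X^\circ\times Y^\circ}\otimes^L_{\cO(B\times B)}\cO(B)\simeq\cO_{X^\circ\times_BY^\circ},
\]
where we used the flatness of $f\times g$. In other words, $P^\circ$ is the direct image of a complex $Q$ on $X^\circ\times_BY^\circ$. This complex has bounded coherent cohomology since $P^\circ$ does, and it is perfect since $X^\circ\times_BY^\circ$ is smooth.

A relative integral functor between smooth projective $B$-schemes is an equivalence if and only if it is an equivalence on every closed fibre \cite[Prop. 2.15]{HLS}. This proves (b). It also shows that $Y_b$ is connected, because $\D(X_b)$ is indecomposable.

\medskip

{\it Step 4: proof of} (c). By (\ref{sat}), the restriction of $P$ to $X\times Y^\circ$ is the direct image of $Q$ under the closed embedding $X^\circ\times_BY^\circ\subset X\times Y^\circ$. Both schemes are flat over $Y^\circ$. Therefore $P|_{X\times Y_b}\simeq j_\ast Q_b$, where $j:X_b\times Y_b\to X\times Y_b$ is the embedding. The normal bundles of $X_b$ in $X$ and of $Y_b$ in $Y$ are trivial, so the Grothendieck--Riemann--Roch theorem gives
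\[
v(P)|_{X\times Y_b}=j_\ast v(Q_b).
\]
Now (c) follows from the projection formula.

\medskip

{\it Step 5: the first Chern classes.} Let $T_X=\bigoplus_{i=0}^nM^{\otimes i}$, where $M$ is a very ample line bundle on $X$, and define $T_Y$ similarly. The bundle $T_X^\vee$ generates $\D(X)$ \cite[Thm. 4]{Or}. We claim that for any $A\in\D(X)$
\begin{equation}\label{supp}
\Supp\Phi(T_X\otimes A)=\{y\,|\,Z_y\cap\Supp A\neq\emptyset\}.
\end{equation}
Indeed, $y$ lies outside the left-hand side if and only if
\[R\Gamma\bigl(X,T_X\otimes A\otimes(\Phi^{-1}\cO_y)^\vee\bigr)=0.\]
This is equivalent to $A\otimes(\Phi^{-1}\cO_y)^\vee=0$, that is, to the two supports being disjoint. The analogous formula holds for $\Phi^{-1}$.

Take $b$ such that $X_b$ is an equivalence class, pick $x\in X_b$, and set
\[
A_0=\cO_x,\qquad A'_k=\Phi(T_X\otimes A_k),\qquad A_{k+1}=\Phi^{-1}(T_Y\otimes A'_k).
\]
By (\ref{supp}), the supports of the $A_k$ form an increasing sequence of closed sets with union $X_b$. As $X_b$ is irreducible and $\C$ is uncountable, $\Supp A_k=X_b$ for some $k$, and then $\Supp A'_k=Y_b$.

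Since $\Phi$ commutes with the Serre functors and $\dim X=\dim Y$, it intertwines $-\otimes\omega_X$ and $-\otimes\omega_Y$. By induction, $A_k\otimes\omega_X\simeq A_k$ and $A'_k\otimes\omega_Y\simeq A'_k$. Let $\cH$ be a cohomology sheaf of $A_k$ with support $X_b$. Its underived restriction to $X_b$ is a coherent sheaf of some rank $r>0$ which is isomorphic to its own twist by $\omega_X|_{X_b}\simeq\omega_{X_b}$. Comparing first Chern classes, we get $r\,c_1(X_b)=0$. The same argument applied to $A'_k$ shows that $c_1(Y_b)$ is torsion. The real first Chern classes of the fibres are horizontal sections over the connected base $B$, so they vanish for all $b$. This proves (a).
\hfill $\blacksquare$

\end{document}
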